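\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[The optimal range in Farber's conjecture]{The optimal range in
Farber's conjecture on configuration spaces of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

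\begin{abstract}
For every connected graph $G$ with $m\ge2$ essential vertices we find the
exact number of particles at which the topological complexity of the ordered
configuration space reaches its stable value $2m$. This number is $2m-c(G)$,
where $c(G)$ is the largest number of disjoint sets $U$ of essential vertices
which span at least $3|U|-2$ edges each. The threshold is the same for all
the sequential complexities $\TC_r$.

We also obtain results below the threshold. In particular, for $n$ particles
and $r\ge n$ we show that $\TC_r$ is $r$ times the cohomological dimension
whenever that dimension is at least two.
\end{abstract}

\maketitle

\section{Introduction}

When $n$ vehicles share a network of tracks, their admissible positions form
the configuration space
\[
\Conf_n(G)=\{(x_1,\dots,x_n)\in G^n \mid x_i\ne x_j\text{ for }i\ne j\}
\]
of a finite graph $G$. The difficulty of steering them without collisions is
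measured by Farber's topological complexity $\TC=\TC_2$ \cite{Fa03} and by its
sequential versions $\TC_r$ \cite{Ru}. We use the reduced convention
throughout.

Let $G$ be connected, with $m\ge2$ essential vertices (vertices of valence at
least $3$). A dimension argument gives $\TC(\Conf_n(G))\le2m$. Farber
\cite{Fa05} conjectured that equality holds for $n\ge2m$ and proved this for
trees. L\"utgehetmann and Recio-Mitter \cite{LR} proved it for fully
articulated graphs and for the banana graphs $B_k$ with $k\ge4$, which consist
of two vertices joined by $k$ edges. They also treated trees for all $n$.
Knudsen then proved the conjecture for planar graphs \cite{Kn21} and in
general \cite{Kn22}, in the form $\TC_r(\Conf_n(G))=rm$ for $n\ge2m$.

The bound $2m$ is not always optimal: it is shown in \cite{LR} that three
particles suffice on $B_4$. Knudsen \cite{Kn23} asks how the stable range
depends on the graph, and what happens below it. We answer the first question
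completely for ordered configuration spaces. Theorem~\ref{thm:A} says that
\[
\TC_r(\Conf_n(G))=rm\quad\Longleftrightarrow\quad n\ge2m-c(G),
\]
where $c(G)$ is the largest number of disjoint non-empty sets $U$ of essential
vertices spanning at least $3|U|-2$ edges each. For the complete graph $K_m$,
for instance, the threshold is $2m-\lfloor m/7\rfloor$.

There are two parts to the proof. We first show that $2m-c(G)$ is the number
of particles at which the homotopy dimension becomes $m$. From this number on
we exhibit $m$-cycles, given by determinants, and below it we collapse all
$m$-cubes of \'Swi\k{a}tkowski's model \cite{Sw}. For $B_4$ our cycle is a
form of the theta class of \cite{CL,AK}. A different generalization of that
class, on complete bipartite graphs, appears in \cite{AK,An}.

We then show that maximal dimension forces maximal topological complexity, see
Theorem~\ref{thm:B}. Knudsen's proof applies the bound of \cite{GLO,FO} to
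free abelian subgroups of rank $m$, and in our range these need not exist. We
use instead the equivariant approach to $\TC_r$ of \cite{FGLO,FO}. Maximality
results of this kind are known for groups with small centralizers
\cite{FM,Dr,Li}. Graph braid groups can have large centralizers, which we
control through a version of the Crisp--Wiest embedding into a right-angled
Artin group \cite{CW}. Jankiewicz and Schreve \cite{JS} used that embedding to
find the stable value of $\TC$ in the unordered case. The device of shifting
the particles cyclically is taken from \cite{Fa05,LR}.

The method also applies below the threshold. Theorem~\ref{thm:C} expresses
$\TC_r(\Conf_n(G))$ in terms of the cohomological dimension for all $r\ge n$.
We do not determine all the unstable values for $r=2$. The last section
contains further computations and states what remains open.

\section{Topological complexity}

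\begin{definition}
Let $r\ge2$ and let $p_r\colon X^I\to X^r$ evaluate a path at $r$ equally
spaced times, including both endpoints. Then $\TC_r(X)$ is the least $k$ such
that $X^r$ is a union of $k+1$ open sets over each of which $p_r$ has a
continuous section.
\end{definition}

For a connected aspherical complex $X$ we write $\cd X$ for the cohomological
dimension of $\pi_1(X)$. The following facts are standard.

\begin{prop}[\cite{Fa03,Ru,FO}]\label{prop:basic}
If $X$ is a homotopy retract of $Y$, then $\TC_r(X)\le\TC_r(Y)$. If $X$ is a
finite connected aspherical complex, then $\TC_r(X)\le r\cd X\le r\dim X$.
\end{prop}

Let $X$ be a finite connected aspherical complex. Suppose that
$\Gamma=\pi_1(X)$ is a subgroup of a group $A$ with \emph{unique roots}, that
is, $a^k=b^k$ with $k\ge1$ implies $a=b$. The group $A^r$ acts on
\[
\Omega=\{g\in A^r\mid g_1=1\}\qquad\text{by}\qquad
(a\cdot g)_j=a_jg_ja_1^{-1}.
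\]
Thus $a$ fixes $g$ if and only if $a_j=g_ja_1g_j^{-1}$ for all $j$. By
uniqueness of roots, $a$ fixes $g$ as soon as a positive power of $a$ does.
Let $\Delta$ be the simplicial complex whose simplices are all the finite
non-empty subsets of $\Omega$. By the last remark, the stabilizer of a simplex
fixes it pointwise.

Fix a subgroup $\Pi\le\Gamma^r$. A simplex of $\Delta$ is \emph{singular} if
its stabilizer in $\Pi$ is non-trivial. For a $\Pi$-space $Y$ we write
$H^*_\Pi(Y;M)=H^*(Y\times_\Pi E\Pi;M)$. A class in $H^*(\Pi;M)$ \emph{vanishes
on $Y$} if its image in this group is zero. We need the following variant of
the bounds in \cite{FGLO,FO}.

\begin{prop}\label{prop:singular}
Suppose that a non-zero class $\omega\in H^q(\Pi;M)$ vanishes on a
$\Pi$-subcomplex $P\subset\Delta$ which contains all singular simplices. Then
$\TC_r(X)\ge q$.
\end{prop}

\begin{proof}
Suppose that $p_r$ has sections over $q$ open sets $U_i$ covering $X^r$. Let
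$(\tilde x_1,\dots,\tilde x_r)$ be a point of the universal cover
$\tilde X^r$ lying over $U_i$. Lift the path given by the section so that it
starts at $\tilde x_1$. At the $j$-th time it passes through
$g_j^{-1}\tilde x_j$ for a unique $g_j\in\Gamma$. This defines a locally
constant equivariant map from the preimage of $U_i$ to $\Omega$. A partition
of unity on $X^r$ combines these maps into an equivariant map from
$\tilde X^r$ to the skeleton $\Delta^{(q-1)}$. Since $\tilde X^r$ is
contractible, $\omega$ does not vanish on $\Delta^{(q-1)}$.

On the other hand, $P\cup\Delta^{(q-1)}$ is obtained from $P$ by attaching
free orbits of cells of dimension less than $q$. Hence
$H^q_\Pi(P\cup\Delta^{(q-1)},P;M)=0$, and $\omega$ vanishes on
$P\cup\Delta^{(q-1)}$. This is a contradiction.
\end{proof}

\section{Configuration spaces of graphs}

Our graphs are finite and have no isolated vertices. Loops and multiple edges
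are allowed. The edge containing a half-edge $h$ is denoted by $e(h)$. If $G$
is connected and has an essential vertex, then $\Conf_n(G)$ is connected, and
we have the following.

\begin{prop}[{\cite[Section 5]{LR}}]\label{prop:monotone}
For $n'\le n$ the space $\Conf_{n'}(G)$ is a homotopy retract of $\Conf_n(G)$.
\end{prop}

\subsection{A combinatorial model}

We describe a cube complex $\Sw_n(G)$. A cube is given by placing each of the
particles $1,\dots,n$ in one of three ways:
\begin{itemize}
\item \emph{parked} on an edge, the particles on each edge being linearly
ordered along it;
\item \emph{sitting} on a vertex of valence at least $2$;
\item \emph{moving} along a half-edge at a vertex of valence at least $2$.
\end{itemize}
At each vertex at most one particle may sit or move. The dimension of the cube
is the number of moving particles. A particle moving along $h$ gives two
opposite facets. In one it sits on the vertex of $h$, and in the other it is
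parked on $e(h)$, as the first particle at that end.

\begin{prop}[\cite{Sw,CL}, see also {\cite[Section 3]{LR}}]
The space $\Conf_n(G)$ deformation retracts onto $\Sw_n(G)$.
\end{prop}

Suppose that $\bar G$ arises from $G$ by \emph{smoothing} a vertex $w$ of
valence $2$, that is, by merging two distinct edges at $w$. There is a cubical
map $\Sw_n(G)\to\Sw_n(\bar G)$ which regards a particle sitting or moving at
$w$ as parked. The preimage of a point with $k$ particles parked on the merged
edge is a path of length $2k$. The map is therefore a homotopy equivalence
\cite{Sm}.

\subsection{Labels and hyperplanes}

A \emph{label} is a pair $(i,h)$ of a particle and a half-edge at a vertex of
valence at least $2$. Two distinct labels \emph{clash} if they involve the
same particle or the same vertex. A set of labels is \emph{connected} if it is
connected under this relation. Let $A$ be the right-angled Artin group
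generated by the labels, in which two labels commute unless they clash. It is
bi-orderable \cite{DT}, so it has unique roots. Let $S$ be its Salvetti
complex.

Each $1$-cube of $\Sw_n(G)$ has a label, and we orient it from its sitting end
to its parked end. The $1$-cubes at a given $0$-cube have distinct labels. A
set of them spans a cube, necessarily unique, exactly when no two of their
labels clash. As in \cite{CW}, the labels therefore define a local isometry
$\Sw_n(G)\to S$.

A \emph{piece} is a component of the subcomplex of $\Sw_n(G)$ formed by the
cubes whose labels lie in some given set. A piece also maps to $S$ by a local
isometry. Hence it is aspherical, its fundamental group embeds in $A$, and its
universal cover is a convex subcomplex of $\tilde S$.

We recall some standard facts about $A$. A set $\Lambda$ of labels generates a
right-angled Artin subgroup $A_\Lambda$, and killing the other labels gives a
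retraction $A\to A_\Lambda$. We write $\lk\Lambda$ for the set of labels
outside $\Lambda$ which clash with no member of $\Lambda$. The support
$\supp g$ of $g\in A$ is the set of labels in a cyclically reduced conjugate
of $g$. Thus $\supp g\subset\Lambda$ if and only if $g$ is conjugate into
$A_\Lambda$. The support of a subgroup is the union of the supports of its
elements.

\begin{prop}[Servatius \cite{Ser}]\label{prop:servatius}
Let $g\ne1$ be cyclically reduced and let $\Lambda_1,\dots,\Lambda_k$ be the
connected components of $\supp g$. Then the centralizer of $g$ in $A$ is
\[
Z(g)=\langle c_1\rangle\times\dots\times\langle c_k\rangle\times
A_{\lk(\supp g)},
\]
where $c_i$ is cyclically reduced with support $\Lambda_i$.
\end{prop}

Let $J$ be a set of pairwise clashing labels. The hyperplanes of $\tilde S$
with labels in $J$ are disjoint, so they are the edges of a dual tree $T_J$.
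The group $A$ acts on $T_J$ preserving labels and orientations. For a single
label $\ell$, the vertex stabilizers of $T_\ell$ are the conjugates of the
subgroup generated by the other labels. So $g$ is hyperbolic on $T_\ell$ if
and only if $\ell\in\supp g$. In particular, the labels on an axis of $g$ in
$T_J$ belong to $\supp g$.

Fix a field $\F$ and let $M_\ell$ be the permutation module over $\F$ on the
edges of $T_\ell$. The equivariant $1$-cochain on $T_\ell$ which sends each
edge to itself defines a class $\theta_\ell\in H^1(A;M_\ell)$. For a list
$L=(\ell_1,\dots,\ell_t)$ of labels we put
\[
\theta_L=\theta_{\ell_1}\cup\dots\cup\theta_{\ell_t}\in H^t(A;M_L),\qquad
M_L=M_{\ell_1}\otimes\dots\otimes M_{\ell_t}.
\]
If $L$ lists the labels of a cube, then $\theta_L$ is represented on
$\tilde S$ by the following cochain. It sends each $t$-cube with labels $L$ to
the tensor product of its hyperplanes, up to sign, and it is zero on the other
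$t$-cubes.

\section{The stable range}

In this section $G$ is connected, its set $V$ of essential vertices has
$m\ge1$ elements, and all vertices of valence $2$ have been smoothed. For
$U\subset V$ let $E(U)$ be the set of edges with both ends in $U$, loops
included.

\begin{definition}
A non-empty set $U\subset V$ is \emph{dense} if $|E(U)|\ge3|U|-2$. For
$W\subset V$ let $c(W)$ be the largest number of pairwise disjoint dense
subsets of $W$. We put $c(G)=c(V)$.
\end{definition}

\begin{thmA}\label{thm:A}
Let $G$ be a connected graph with $m\ge2$ essential vertices and let $r\ge2$.
Then
\begin{align*}
\TC_r(\Conf_n(G))&=rm&&\text{if }n\ge2m-c(G),\\
\TC_r(\Conf_n(G))&\le r(m-1)&&\text{if }n<2m-c(G).
\end{align*}
\end{thmA}

\begin{ex}
A single vertex is dense if and only if it carries a loop. The two vertices of
$B_k$ form a dense set if and only if $k\ge4$, so the threshold is $4$ for
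$B_3$ and $3$ for the larger banana graphs. A planar graph without loops or
multiple edges has no dense set, so for it Farber's bound $2m$ is sharp. In
$K_m$ the dense sets are those with at least seven vertices. Hence
$c(K_m)=\lfloor m/7\rfloor$, and for example $\TC(\Conf_{13}(K_7))=14$.
\end{ex}

The proof rests on two propositions, together with Theorem~\ref{thm:B} of the
next section.

\begin{prop}\label{prop:cycles}
If $n\ge2m-c(G)$, then $H_m(\Conf_n(G);\Z/2)\ne0$.
\end{prop}

\begin{prop}\label{prop:collapse}
If $n<2m-c(G)$, then $\Sw_n(G)$ collapses onto a complex of dimension at most
$m-1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The second line follows from Propositions~\ref{prop:collapse}
and~\ref{prop:basic}. Let $n\ge2m-c(G)$. Then $n\ge m$ and $\Sw_n(G)$ has
dimension $m$, so $\cd\Conf_n(G)=m=\min\{n,m\}$ by
Proposition~\ref{prop:cycles}. Now Theorem~\ref{thm:B} gives the first line.
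\end{proof}

\subsection{Proof of Proposition~\ref{prop:cycles}}

We use polynomials over $\Z/2$ in variables $x_e$, one for each edge, and
$y_h$, one for each half-edge at an essential vertex. For $U\subset V$, a
\emph{$U$-cycle} is a non-zero homogeneous polynomial $F$ with the following
two properties.
\begin{enumerate}
\item Every monomial of $F$ has exactly one factor $y_h$ at each $v\in U$, and
no other factors $y_h$.
\item For each $v\in U$, the polynomial $F$ becomes zero if we put $y_h=1$ for
all $h$ at $v$, and also if we put $y_h=x_{e(h)}$ for all $h$ at $v$.
\end{enumerate}

We claim that it suffices to find a $V$-cycle $F$ of degree $n$. The monomial
of a cube of $\Sw_n(G)$ has a factor $x_e$ for each particle parked on $e$ and
a factor $y_h$ for each particle moving along $h$. Let $z\ne0$ be the sum of
all $m$-cubes whose monomial occurs in $F$. Consider an $(m-1)$-cube with
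monomial $\mu$, and let $v$ be the essential vertex at which nothing moves. If
a particle sits on $v$, there is one adjacent $m$-cube for each $h$ at $v$,
with monomial $\mu y_h$. Otherwise there is one for each $h$ at $v$ such that
$x_{e(h)}$ divides $\mu$, with monomial $\mu y_h/x_{e(h)}$. In both cases the
coefficient of our cube in $\partial z$ is the coefficient of $\mu$ after one
of the substitutions in (2). So $z$ is a cycle. There are no $(m+1)$-cubes,
and the claim follows.

If $U$ and $U'$ are disjoint, the product of a $U$-cycle and a $U'$-cycle is a
$(U\cup U')$-cycle. We can also raise the degree by multiplying with any
$x_e$. Three distinct half-edges $h_1,h_2,h_3$ at a vertex $v$ give the
$\{v\}$-cycle
\[
y_{h_1}(x_{e(h_2)}+x_{e(h_3)})+y_{h_2}(x_{e(h_3)}+x_{e(h_1)})
+y_{h_3}(x_{e(h_1)}+x_{e(h_2)})
\]
of degree $2$. There are $c(G)$ disjoint dense sets, and we may take them
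minimal under inclusion. It therefore remains to construct a $U$-cycle of
degree $2k-1$ for each minimal dense set $U$ with $k$ vertices.

If $k=1$ we take $y_h+y_{h'}$, where $h$ and $h'$ are the two halves of a
loop. Let $k\ge2$. By minimality $|E(U')|\le3(|U'|-1)$ for all non-empty
$U'\subsetneq U$. In particular $E(U)$ contains no loops. Choose $3k-2$ edges
of $E(U)$ and call one of them $e_0$. By the theorem of Nash-Williams
\cite{NW}, a graph in which every non-empty vertex set $U'$ spans at most
$3(|U'|-1)$ edges is a union of three forests. So the other $3k-3$ chosen
edges form three disjoint spanning trees $T_1,T_2,T_3$ of $U$.

For $v\in U$ define row vectors $a_v,b_v,c_v$, indexed by the chosen edges.
Their entries at $e$ are zero unless $e=e(h)$ for a half-edge $h$ at $v$. In
that case
\[
a_v(e)=1,\qquad b_v(e)=x_e,\qquad c_v(e)=y_h.
\]
Every edge has two ends, so $\sum_va_v=\sum_vb_v=0$. Fix an end $u$ of $e_0$.
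Let $F$ be the determinant of the square matrix with rows $a_v$ and $b_v$ for
$v\ne u$, and $c_v$ for all $v\in U$. It is homogeneous of degree $2k-1$ and
satisfies (1). The substitutions in (2) turn $c_v$ into $a_v$ or $b_v$, each
of which lies in the span of the other rows. So (2) holds as well.

Finally we check that $F\ne0$. Let $h_u$ be the half of $e_0$ at $u$, and for
$v\ne u$ let $h_v$ be the half-edge at $v$ pointing towards $u$ in $T_3$. The
coefficient of $\prod_{e\in T_2}x_e\prod_{v\in U}y_{h_v}$ in $F$ is the
product of the determinants of the incidence matrices of $T_1$ and $T_2$, with
the row of $u$ removed. Both determinants equal $1$. \qed

\subsection{Proof of Proposition~\ref{prop:collapse}}

A \emph{state} $s$ consists of a finite multiset $x$ of edges and a half-edge
$h_v$ at each $v\in V$. We write $e_v=e(h_v)$. There are two kinds of
\emph{moves} at $v$, each of which replaces $h_v$ by a different half-edge
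$h'$ at $v$. A \emph{turn} leaves $x$ unchanged. A \emph{swap} replaces $x$ by
$x+e(h_v)-e(h')$, and is allowed only if this is again a multiset. A non-empty
set $Z$ of states is \emph{$U$-closed} if, for all $s\in Z$ and $v\in U$, some
turn at $v$ and some swap at $v$ take $s$ into $Z$.

Collapse $m$-cubes of $\Sw_n(G)$ through free facets for as long as possible,
and suppose that some remain. Each has a state, which records the edges of its
$n-m$ parked particles and the half-edges of its moving ones. Every facet of a
remaining $m$-cube lies in a second remaining $m$-cube. For the two facets
belonging to $v$, this second cube differs from the first by a turn and by a
swap at $v$, respectively. So the remaining states form a $V$-closed set. The
next lemma gives $n-m\ge m-c(G)$, and this proves the proposition.

\begin{lem}\label{lem:count}
If $Z$ is $W$-closed and $|x|=p$ for all its states, then $p\ge|W|-c(W)$.
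\end{lem}

To find dense sets we apply the following exchange argument three times. An
edge \emph{meets} $U$ if it has an end in $U$, and members of multisets are
counted with multiplicity.

\begin{lem}\label{lem:tree}
Let $Z$ be $U$-closed, where no vertex of $U$ carries a loop. Suppose that a
multiset $N(s)$ of edges is given for each $s\in Z$, with two properties.
\begin{enumerate}
\item Consider moves at vertices $v\in U$ between states of $Z$. Moves of one
kind leave $N$ unchanged. Moves of the other kind remove from $N$ a copy of
the new edge $e_v$ and add the old one.
\item For some $s\in Z$, fewer than $|U|$ members of $N(s)$ meet $U$.
\end{enumerate}
Then there are a non-empty $U'\subset U$ and a $U'$-closed $Z'\subset Z$ such
that, for all $s\in Z'$, the members of $N(s)$ meeting $U'$ form a spanning
tree of $U'$, and the edges $e_v$ with $v\in U'$ are distinct, lie in $E(U')$
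and do not belong to $N(s)$.
\end{lem}

\begin{proof}
Choose a minimal $U'\subset U$ such that, for some $s\in Z$, fewer than $|U'|$
members of $N(s)$ meet $U'$. Let $Z'$ be the set of all such $s$. A move
within $Z$ at a vertex of $U'$ does not change the number of members meeting
$U'$. So $Z'$ is $U'$-closed.

Let $s\in Z'$. The members of $N(s)$ in $E(U')$ divide $U'$ into connected
components, and each member meeting $U'$ meets exactly one component. Some
component is therefore met by fewer members than it has vertices, and by
minimality it is all of $U'$. Connecting $U'$ takes $|U'|-1$ edges, so the
members meeting $U'$ form a spanning tree $T$ of $U'$.

Let $v\in U'$. Some move at $v$ leads to a state $s'\in Z'$ whose tree is
$T-f+e_v$, where $f\ne e_v$ because there is no loop at $v$. Hence $e_v$ lies
in $E(U')$ and not in $T$. This conclusion holds for $s'$ as well. If we had
$e_v=e_w$ for another $w\in U'$, then $e_w$ would belong to the tree of $s'$,
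which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $|W|$ and may assume that $p<|W|$. If some $v\in W$
carries a loop, then $c(W)\ge c(W\setminus\{v\})+1$, and the statement for
$W\setminus\{v\}$ implies the one for $W$. So assume that there are no loops
at $W$.

Consider pairs of a non-empty $U\subset W$ and a $U$-closed $Z'\subset Z$.
Call such a pair \emph{confined} if in every state $s\in Z'$
\begin{itemize}
\item the edges $e_v$ with $v\in U$ are distinct, lie in $E(U)$ and do not
belong to $x$;
\item the part $T(s)$ of $x$ lying in $E(U)$ is a forest without repeated
edges.
\end{itemize}
Lemma~\ref{lem:tree} with $N=x$ provides a confined pair. Choose one with $U$
minimal, and let
\[
R(s)=E(U)\setminus\bigl(T(s)\cup\{e_v\mid v\in U\}\bigr)
\]
be the set of unused edges. Within $Z'$, a swap at $v\in U$ exchanges $e_v$
with a member of $T$ and fixes $R$, while a turn exchanges $e_v$ with a member
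of $R$ and fixes $T$. So both $T$ and $R$ satisfy condition (1) of
Lemma~\ref{lem:tree}. Any pair obtained by applying that lemma to one of them
is again confined, and so its vertex set is $U$.

Condition (2) holds for $T$, as $T$ is a forest. After shrinking $Z'$ we may
thus assume that every $T(s)$ is a spanning tree of $U$. Then
$|R(s)|=|E(U)|-2|U|+1$ for all $s$. If this number is less than $|U|$, the
lemma applies to $R$ and shows that it equals $|U|-1$. In either case
$|E(U)|\ge3|U|-2$, so $U$ is dense.

Fix $s_0\in Z'$ and consider the states of $Z$ in which the part of $x$ in
$E(U)$ equals $T(s_0)$. They form a $(W\setminus U)$-closed set, because moves
outside $U$ involve no edge of $E(U)$. This remains so after we subtract
$T(s_0)$ from $x$ in each of them. By induction,
\[
p-(|U|-1)\ge|W|-|U|-c(W\setminus U).
\]
Since $c(W)\ge c(W\setminus U)+1$, the lemma follows.
\end{proof}

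\section{Lower bounds from hyperplanes}

In this section $G$ is a connected graph with an essential vertex, vertices of
valence $2$ are allowed, and $r\ge2$.

\begin{thmA}\label{thm:B}
Let $G_1,\dots,G_k$ be disjoint connected subgraphs of $G$. Assume that each
$G_i$ either has $m_i\ge1$ essential vertices or is a circle, in which case we
put $m_i=1$. Let $n\ge n_1+\dots+n_k$ and $d=\sum_i\min\{n_i,m_i\}$. If
$d\ge2$ and a component of $\prod_i\Conf_{n_i}(G_i)$ has cohomological
dimension $d$, then
\[
\TC_r(\Conf_n(G))\ge rd.
\]
In particular, if $G$ has $m$ essential vertices and
$\cd\Conf_n(G)=\min\{n,m\}\ge2$, then $\TC_r(\Conf_n(G))=r\min\{n,m\}$.
\end{thmA}

\begin{thmA}\label{thm:C}
If $\cd\Conf_n(G)\ge2$ and $r\ge n$, then
\[
\TC_r(\Conf_n(G))=r\cd\Conf_n(G).
\]
\end{thmA}

Both theorems come from one criterion, whose proof we postpone to the end of
the section. Let $\Gamma=\pi_1(\Sw_n(G))\le A$.

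\begin{prop}\label{prop:criterion}
Let $d\ge2$ and let $\Gamma_1,\dots,\Gamma_r\le\Gamma$ be subgroups with
finite classifying spaces. Let $(\ell_{ja})$ be an $r\times t$ array of
labels, where $t\ge1$. Write $L_j$ for its $j$-th row, $J_a$ for the set of
entries of its $a$-th column, and $L_0$ for the set of all entries. Assume
that
\begin{enumerate}
\item for each $j$ there are an $\F\Gamma_j$-module $N_j$ and a class
$\beta_j\in H^{d-t}(\Gamma_j;N_j)$ with $\theta_{L_j}\cup\beta_j\ne0$ in
$H^d(\Gamma_j;M_{L_j}\otimes N_j)$;
\item each $J_a$ has at least two members, and these clash pairwise;
\item $L_0$ is connected;
\item no non-trivial element of any $\Gamma_j$ has support in $\lk L_0$.
\end{enumerate}
Then $\TC_r(\Conf_n(G))\ge rd$.
\end{prop}

The field is chosen as follows. Suppose that a group $\pi$ has a finite
classifying space and $\cd\pi=d$. Then $H^d(\pi;\Z\pi)$ is a non-zero finitely
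generated $\Z\pi$-module, and tensoring it with $\F$ gives $H^d(\pi;\F\pi)$
\cite[Section VIII.6]{Br}. If this module is a torsion group, it has finite
exponent. Hence $H^d(\pi;\F\pi)\ne0$ for $\F=\mathbb{Q}$ or for some
$\F=\Z/p$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:monotone} we may assume that $n=\sum_in_i$. Put
$G'=\bigcup_iG_i$. The given component corresponds to a component $X_1$ of
$\Sw_n(G')$, which is a piece of $\Sw_n(G)$. Let $\Gamma_1=\pi_1(X_1)$.

Smooth all vertices of valence $2$ in $G'$, except for one on each circle.
This gives a homotopy equivalence from $X_1$ to a $d$-dimensional complex
$\bar X$. Let $\Lambda$ be the set of labels of $\bar X$, regarded as labels
for $G$. The smoothing maps collapse exactly the other labels of $X_1$. So the
retraction $\rho\colon A\to A_\Lambda$ takes $\Gamma_1$ isomorphically onto
$\bar\Gamma=\pi_1(\bar X)\le A_\Lambda$.

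Choose $\F$ with $H^d(\bar\Gamma;\F\bar\Gamma)\ne0$. For a $d$-cube $\sigma$
in the universal cover of $\bar X$, let $\sigma^*$ be the equivariant cochain
which sends $g\sigma$ to $g$ and vanishes on the other orbits. These cochains
are cocycles, and they generate $H^d(\bar\Gamma;\F\bar\Gamma)$ as a right
module. So $[\sigma^*]\ne0$ for some $\sigma$. Let
$L=((i_1,h_1),\dots,(i_d,h_d))$ list its labels.

We claim that $\theta_L$ is non-zero on $\Gamma_1$. We first work in the
universal cover of the Salvetti complex of $A_\Lambda$. Any $d$ distinct
hyperplanes meet the universal cover of $\bar X$ in a convex set. This set is
discrete because $\dim\bar X=d$, so it has at most one point. Hence the
cochain representing the class $\theta_L$ of $A_\Lambda$ sends the $d$-cubes
over $\bar X$ with labels $L$ to distinct basis elements. Projecting onto the
span of those which come from the orbit of $\sigma$ takes this cochain to
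$\pm\sigma^*$. So the class $\theta_L$ of $A_\Lambda$ is non-zero on
$\bar\Gamma$. For $\ell\in\Lambda$, the retraction $\rho$ induces an
equivariant map from the tree $T_\ell$ of $A$ to that of $A_\Lambda$, sending
edges to edges. The resulting map of coefficients takes $\theta_L$ to the
pull-back of the class just considered. This proves the claim.

In each $G_i$, the cube $\sigma$ moves all particles or uses all $m_i$
vertices. Therefore $\Lambda\cap\lk L=\emptyset$, and $\rho$ kills every
element with support in $\lk L$. As $\rho$ is injective on $\Gamma_1$, no
non-trivial element of $\Gamma_1$ has such a support.

Let $\tau$ be the cyclic permutation $(i_1\,i_2\cdots i_d)$ of the particles.
It acts compatibly on $\Sw_n(G)$ and on $A$. Put $L_1=L$, and for $j\ge2$ put
$L_j=\tau L$ and $\Gamma_j=\pi_1(\tau X_1)$. Conditions (1) and (4) of
Proposition~\ref{prop:criterion} do not depend on the choice of base points,
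and we have just verified them, with $t=d$ and $\beta_j=1$. With indices
modulo $d$ we have $J_a=\{(i_a,h_a),(i_{a+1},h_a)\}$, which gives (2). The
label $(i_{a+1},h_a)$ also clashes with $(i_{a+1},h_{a+1})$, which gives (3).
This proves the inequality. The last assertion follows by taking $G_1=G$ and
using Proposition~\ref{prop:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $d=\cd\Gamma$, so that $n\ge d\ge2$. Choose $\F$ such that $\Gamma$ has
cohomological dimension $d$ over $\F$. Among the pieces whose fundamental
group has this property, let $X_1$ be one with the fewest labels. Put
$\Gamma_1=\pi_1(X_1)$ and let $\ell=(i,h)$ be a label of $X_1$.

The image of $\tilde X_1$ in $T_\ell$ is a $\Gamma_1$-invariant subtree. Its
vertex stabilizers are fundamental groups of pieces with fewer labels. A
subgroup of $\Gamma_1$ fixing any vertex of $T_\ell$ also fixes the nearest
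vertex of this subtree. So all vertex stabilizers of $T_\ell$ in $\Gamma_1$
have dimension less than $d$ over $\F$.

Let $C_0$ be the permutation module on the vertices of $T_\ell$. Up to sign,
$\theta_\ell$ is the class of the extension $0\to M_\ell\to C_0\to\F\to0$.
Choose a module $M$ with $H^d(\Gamma_1;M)\ne0$. There is an exact sequence
\[
H^{d-1}(\Gamma_1;\operatorname{Hom}_\F(M_\ell,M))\to H^d(\Gamma_1;M)\to
H^d(\Gamma_1;\operatorname{Hom}_\F(C_0,M)),
\]
whose last term is zero by Shapiro's lemma. The first map is, up to sign, the
cup product with $\theta_\ell$ followed by evaluation. So
$\theta_\ell\cup\beta\ne0$ for some class $\beta$ of degree $d-1$.

Since $r\ge n$, there are permutations $\tau_1,\dots,\tau_r$ such that every
particle is of the form $\tau_j(i)$. We apply
Proposition~\ref{prop:criterion} with $t=1$ to the groups $\pi_1(\tau_jX_1)$
and the labels $\tau_j\ell$. Then $L_0=\{(1,h),\dots,(n,h)\}$, so (2) and (3)
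hold. Condition (4) holds because $\lk L_0$ is empty. This gives the lower
bound, and Proposition~\ref{prop:basic} gives the upper bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

Let $\Pi=\Gamma_1\times\dots\times\Gamma_r$ and $q=rd$. By (1) and the
K\"unneth theorem, the class
\[
\omega=(\theta_{L_1}\cup\beta_1)\times\dots\times(\theta_{L_r}\cup\beta_r)
\]
of degree $q$ is non-zero. We show that Proposition~\ref{prop:singular}
applies to it.

For a simplex $s$ of $\Delta$ define the finitely generated group
\[
D_s=\langle\, g_j^{-1}g'_j\mid g,g'\in s,\ 1\le j\le r\,\rangle\le A.
\]
It grows with $s$, and $D_{a\cdot s}=a_1D_sa_1^{-1}$ for $a\in\Pi$. The first
projection embeds the stabilizer $\Pi_s$ into the centralizer of $D_s$ in
$\Gamma_1$. For a set $J$ of labels, the simplices with
$J\not\subset\supp D_s$ form a $\Pi$-subcomplex $P_J$. We put
$P=P_{L_0}=\bigcup_aP_{J_a}$.

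\medskip\noindent\emph{Step 1: the class $\omega$ vanishes on $P$.}
Up to sign and the order of the coefficient modules, $\omega$ is a multiple of
the product of the $t$ classes
$\theta_{\ell_{1a}}\times\dots\times\theta_{\ell_{ra}}$. By the relative cup
product, it is enough to show that the $a$-th of them vanishes on $P_{J_a}$.

Write $J=J_a$, $\ell_j=\ell_{ja}$ and $T=T_J$. Let $Y$ be obtained from $T^r$
by deleting the open cubes $e_1\times\dots\times e_r$ in which each $e_j$ has
label $\ell_j$. Our class is represented on $T^r$ by an equivariant cocycle
supported on these cubes, so it vanishes on $Y$. It thus suffices to construct
a $\Pi$-map $P_J\times E\Pi\to Y$.

Let $s$ be a simplex of $P_J$ and pick $g\in s$. If $D_s$ has a fixed point in
$T$, put
\[
C_s=\{(p,g_2p,\dots,g_rp)\mid p\in T\text{ is fixed by }D_s\}.
\]
This set lies in $Y$ because the $\ell_j$ are not all equal. Otherwise $D_s$
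contains a hyperbolic element \cite{Se}. The union $T_s$ of the axes of its
hyperbolic elements is then its unique minimal invariant subtree, and we put
\[
C_s=T_s\times g_2T_s\times\dots\times g_rT_s.
\]
This set also lies in $Y$. Indeed, some $\ell_j$ is not in $\supp D_s$, so it
does not occur in $T_s$ or its translates. In both cases $C_s$ is independent
of $g$, and $C_{a\cdot s}=aC_s$.

Let $\kappa=(s_0\subset\dots\subset s_k)$ be a chain of simplices of $P_J$. We
claim that $C_\kappa=\bigcap_iC_{s_i}$ is contractible. Use the same
$g\in s_0$ throughout. The trees $T_{s_i}$ increase with $i$ where they are
defined, so $C_\kappa=C_{s_0}$ if no $D_{s_i}$ has a fixed point. Otherwise
let $i$ be the last index for which there is one. Then $C_\kappa$ is a copy of
the fixed tree of $D_{s_i}$, intersected with $T_{s_{i+1}}$ if $i<k$. This
intersection is non-empty because $D_{s_i}$ preserves $T_{s_{i+1}}$. The claim
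follows.

A simplex of the second barycentric subdivision of $P_J$ is a nested sequence
of chains $\kappa_0\subset\dots\subset\kappa_l$. Assign to it the set
$C_{\kappa_0}$. This assignment is equivariant, and a face receives a subset
of the set assigned to the simplex. Since $P_J\times E\Pi$ is a free
$\Pi$-complex and all these sets are contractible, we can build a $\Pi$-map to
$Y$ cell by cell, sending each cell into the set assigned to its first factor.

\medskip\noindent\emph{Step 2: the singular simplices outside $P$.}
Call $g\in A$ \emph{large} if $L_0\subset\supp g$. In that case $L_0$ lies in
a single component of $\supp g$, by (3). Proposition~\ref{prop:servatius} then
gives
\[
Z(g)=\langle c\rangle\times Q(g),
\]
where the elements of $Q(g)$ have support in $\lk L_0$ and all other elements
of $Z(g)$ are large. By (4), each group $Z(g)\cap\Gamma_j$ embeds in
$Z(g)/Q(g)\cong\Z$.

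Let $s\notin P$ be singular, and let $h\ne1$ be the first coordinate of an
element of $\Pi_s$. Since $D_s\le Z(h)$, we have
\[
L_0\subset\supp D_s\subset\supp h\cup\lk(\supp h).
\]
By (3), $L_0$ lies in one of the two sets on the right. It cannot lie in the
second, for then $\supp h\subset\lk L_0$, contrary to (4). So $h$ is large.
Moreover $D_s\not\subset Q(h)$, so $D_s$ contains a large element. The first
projection of $\Pi_s$ centralizes that element, and therefore $\Pi_s$ is
infinite cyclic.

Let $H=\langle(h_1,\dots,h_r)\rangle$ be a stabilizer arising in this way. We
need three facts about it.

(a) Every simplex $s'\notin P$ of the fixed complex $\Delta^H$ has stabilizer
exactly $H$. Indeed, $\Pi_{s'}$ is a cyclic group containing $H$. A power of
its generator fixes $s$, so the generator itself fixes $s$.

(b) The complex $\Delta^H$ is contractible, and so is each component of
$\Delta^H\cap P$. To see this, fix a vertex $g$ of $\Delta^H$. Then $\Delta^H$
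is the full simplex on the vertices $(1,g_2z_2,\dots,g_rz_r)$ with
$z_j\in Z(h_1)$. For each of its simplices $s'$ we have $D_{s'}\le Z(h_1)$, so
$s'$ lies in $P$ if and only if $D_{s'}\le Q(h_1)$. This means that all
vertices of $s'$ give the same cosets $z_jQ(h_1)$. Hence $\Delta^H\cap P$ is a
disjoint union of full simplices.

(c) The normalizer $N_H$ of $H$ in $\Pi$ has cohomological dimension $r$.
Indeed, every $h_j$ is conjugate to $h_1$ and so is large. The centralizer of
$H$ in $\Pi$ is therefore isomorphic to $\Z^r$. It has index at most $2$ in
the torsion-free group $N_H$, so the two groups have the same dimension
\cite[Section VIII.3]{Br}.

\medskip\noindent\emph{Step 3: conclusion.}
Let $P'$ be the union of $P$ and all singular simplices. By (a) and Shapiro's
lemma,
\[
H^q_\Pi(P',P)\cong\prod_HH^q_{N_H}(\Delta^H,\Delta^H\cap P),
\]
where $H$ runs over the stabilizers of Step~2 up to conjugacy, and the
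coefficients are those of $\omega$. By (b), the equivariant cohomology groups
of $\Delta^H$ and of $\Delta^H\cap P$ are products of cohomology groups of
subgroups of $N_H$. By (c) they vanish above degree $r$. Since
$q-1\ge2r-1>r$, we obtain $H^q_\Pi(P',P)=0$. By Step~1, $\omega$ therefore
vanishes on $P'$, and Proposition~\ref{prop:singular} gives
$\TC_r(\Conf_n(G))\ge q$. \qed

\section{On the unstable range and the unordered case}

Theorem~\ref{thm:B} also gives explicit bounds below the threshold. We return
to the conventions of Section~4.

\begin{cor}
Let $W\subset V$ with $|W|\ge2$ and let $n\ge2|W|-c(W)$. Then
$\TC_r(\Conf_n(G))\ge r|W|$. In particular, if $m\ge3$ and $n=2m-c(G)-1$, then
$\TC_r(\Conf_n(G))=r(m-1)$.
\end{cor}

\begin{proof}
Take the union of the closed edges in $E(W)$ with short initial segments of
all other edges at $W$. This is a subgraph of a subdivision of $G$. The
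essential vertices of its components $G_i$ partition $W$. A minimal dense set
has a spanning tree, so it lies in a single $G_i$ if it lies in $W$. Hence
$\sum_ic(G_i)\ge c(W)$. By Proposition~\ref{prop:cycles} and the K\"unneth
theorem, Theorem~\ref{thm:B} applies with $n_i=2m_i-c(G_i)$.

For the second assertion, let $W$ be $V$ with one vertex removed. Then
$c(W)\ge c(G)-1$, which gives the lower bound. The upper bound is in
Theorem~\ref{thm:A}.
\end{proof}

\begin{ex}
Let $n\ge2$ and $m\ge2n+1$. Consider the sum of all ordered products of $n$
disjoint closed edges of $K_{2n+1}\subset K_m$. Each facet of such a product
lies in exactly two of them, so the sum is a cycle modulo $2$ in
$\Conf_n(K_m)$. It is non-zero even in the homology of the $n$-dimensional
complex $(K_m)^n$. Theorem~\ref{thm:B} gives $\TC_r(\Conf_n(K_m))=rn$. For
$n=2$ this was shown in \cite{GG}.
\end{ex}

Our results suggest a description of the whole range.

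\begin{conj}
Let $G$ be a connected graph with an essential vertex. If $\cd\Conf_n(G)\ge2$,
then $\TC(\Conf_n(G))=2\cd\Conf_n(G)$.
\end{conj}

Theorem~\ref{thm:B} proves this when the dimension is $\min\{n,m\}$, and more
generally when it is attained on disjoint subgraphs as in that theorem.
Theorem~\ref{thm:C} is its analogue for $r\ge n$. We have not proved it in
general. A minimal piece supplies one factor $\theta_\ell$ of a
top-dimensional class, whereas for $r=2$ our criterion usually needs several.

Finally, the proofs of Propositions~\ref{prop:cycles} and~\ref{prop:collapse}
never use the names of the particles, so they apply equally to the unordered
model of \cite{Sw}. Hence the unordered configuration space $\UConf_n(G)$ also
has cohomological dimension $m$ exactly when $n\ge2m-c(G)$.
Theorem~\ref{thm:A} itself fails there, since $\TC(\UConf_4(H))=3$ for the
tree $H$ shaped like that letter \cite{LR}. In our proof the order enters
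through the permutations of the particles in Section~5.

\end{document}
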